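# Stability and convergence of ddCOSMO on unions of arbitrarily many balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ddCOSMO method solves the Laplace equation on a union of balls by a Schwarz iteration with truncated spherical harmonics. A complete convergence analysis of the discrete method was available only for two discs. We prove stability, geometric convergence of the iteration and an error bound for the fully discrete method, for any number of balls in any dimension. The conditions are a local nondegeneracy of the geometry and a resolved switching layer, and the constants do not depend on the number of balls. We also treat unresolved and sharp interfaces for all configurations in general position in two and three dimensions.

## 1. Introduction

### 1.1 The method

Let $\Omega=\bigcup_{j=1}^N\Omega_j$, where $\Omega_j=\mathbb B(x_j,r_j)\subset\mathbb R^d$ are open balls and $d\ge2$. Put
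$$S_j=\partial\Omega_j,\qquad \delta_j(x)=r_j-|x-x_j|,\qquad \nu_j=-\nabla\delta_j .$$
For continuous $g$ on $\mathbb R^d$, let $u_g$ be harmonic in $\Omega$ and equal to $g$ on $\partial\Omega$.

The unknowns are tuples $u=(u_j)$ with $u_j\in L^2(S_j)$, normed by $\|u\|=\max_j\|u_j\|_{L^2(S_j)}$. A function on $\overline\Omega$ is identified with the tuple of its restrictions. Let $E_k$ be the Poisson extension from $S_k$ to $\Omega_k$, set to zero outside $\Omega_k$.

Borel weights $\omega_{jk}:S_j\to[0,1]$ are *admissible* if $\omega_{jk}=0$ outside $\Omega_k$ and $\sum_k\omega_{jk}\le1$. Define
$$(Bu)_j=\sum_k\omega_{jk}E_ku_k,\qquad (\omega_0)_j=1-\sum_k\omega_{jk}.$$
The ddCOSMO weights [2, 3], with switching width $\eta\in(0,1]$, are
$$\omega_{jk}=\frac{\chi_k}{\max(1,\sum_l\chi_l)},\qquad \chi_k=\chi\Big(\frac{\delta_k}{\eta r_k}\Big).\tag{1}$$
Here $\chi:\mathbb R\to[0,1]$ is Lipschitz, zero on $(-\infty,0]$ and one on $[1,\infty)$. The *sharp* weights, $\eta=0$, use $\chi_k=1_{\Omega_k}$.

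Let $V_L$ be the space of tuples of spherical polynomials of degree at most $L$, and let $P_L$ be the orthogonal projection onto it. On each sphere take a positive measure $\mu$ that integrates polynomials of degree $2L$ exactly, such as a Lebedev rule with positive weights. Define $Q_Lf\in V_L$ by $\langle Q_Lf,v\rangle=\int f\bar v\,d\mu$ for all $v\in V_L$. Exact integration gives $Q_L=P_L$.

The ddCOSMO equations are
$$u_L=B_Lu_L+Q_L(\omega_0g),\qquad B_L=Q_LB|_{V_L}.\tag{2}$$
The parallel Schwarz method is the fixed-point iteration for (2).

### 1.2 Previous results

With exact local solves, convergence goes back to Schwarz and Lions [4]. The dependence on the geometry was studied in the maximum and energy norms by Ciaramella and Gander, by Ciaramella, Hassan and Stamm [5], and by Reusken and Stamm [6]. These arguments do not apply to (2), because truncation destroys both the maximum principle and the variational structure.

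Carvalho Corso, Hassan, Jha and Stamm [1] analysed (2) for two discs, with sharp weights and exact integration. They proved that $I-B$ is coercive in $L^2$, and left many discs and three dimensions open.

Reusken [7] then proved a maximum principle for the truncated solver away from a boundary layer, first for a disc and later in all dimensions. He deduced partial convergence results for two discs. Ghosh [8] applied this approach to the iteration error for two balls. I know of no stability or error theorem for (2) with three or more balls. Coercivity can fail already for three discs (§4.1).

### 1.3 New results

Call the configuration *$\varepsilon$-regular* if the following hold.

- **(R1)** $3\varepsilon\le r_j\le1$, and every ball of radius 3 contains at most $1/\varepsilon$ centres.
- **(R2)** For every $x$ there is a unit vector $\mathbf e$ such that $\mathbf e\cdot\nu_j\ge\varepsilon$ on $\mathbb B(x,\varepsilon)$ whenever $S_j$ meets $\mathbb B(x,\varepsilon)$.

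By compactness, a configuration with radii at most 1 is $\varepsilon$-regular for some $\varepsilon$ exactly when, at each point, the normals of the spheres through that point lie in an open half-space. This holds for almost every configuration, and it allows many spheres through one point.

The only global parameter is
$$\tau=1+\max T_\Omega,\qquad\text{where } -\Delta T_\Omega=1\text{ in }\Omega,\quad T_\Omega=0\text{ outside }\Omega .$$
It stays bounded as $N\to\infty$ if, for example, $\Omega$ lies in a slab of fixed width.

**Theorem 1 (exact local solves).** For every $\varepsilon$-regular configuration and all admissible weights,
$$\|B^n\|\le Ce^{-cn/\tau},$$
where $C,c>0$ depend only on $d$ and $\varepsilon$.

**Theorem 2 (the fully discrete method).** There are $C_0,C,c>0$, depending only on $d,\varepsilon,\chi$, with the following property. For every $\varepsilon$-regular configuration, every quadrature as above, and the weights (1) with $\eta L\ge C_0\tau$,
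$$\|B_L^n\|\le Ce^{-cn/\tau},\qquad \|(I-B_L)^{-1}\|\le C\tau,\qquad \|u_L-u_g\|\le C\tau\eta\,\|g\|_{C^2(\mathbb R^d)}.$$

The choice $\eta=C_0\tau/L$ gives an error $O(\tau^2/L)$ on every sphere. The number of iterations needed to reduce the iteration error by a fixed factor is $O(\tau)$, whatever $L$ and $N$ are. For fixed $\varepsilon$, $\tau$ and accuracy, the cost is therefore linear in $N$.

The next theorem removes the condition on $\eta L$. A configuration is in *general position* if at each point the normals of the spheres through it are linearly independent. By Sard's theorem this holds for almost all radii. A *vertex* is a point on three spheres, and it is *exposed* if it lies on $\partial\Omega$.

Call a family of schemes *stable* if there are $C,m,L_0$ such that, for $L\ge L_0$, we have $\|(I-B_L)^{-1}\|\le C$ and every $m$ steps of restarted GMRES at least halve the residual.

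**Theorem 3 (unresolved and sharp interfaces).** Fix a configuration in general position in dimension 2 or 3, and let $Q_L=P_L$.

**(a)** Suppose no vertex is exposed, which is automatic if $d=2$. Then there are $q<1$, $C$ and $L_0$ such that $\|B_L^n\|\le Cq^n$ for all $n$, all $L\ge L_0$ and all $\eta\in[0,1]$.

**(b)** In general, there is a finite set $\mathcal E\subset[0,\infty)$ such that the scheme with $\eta=t/L$ is stable for every $t\in[0,\infty)\setminus\mathcal E$.

**(c)** In general, the sharp scheme is stable after an arbitrarily small change of its partition of unity. The change is small in the supremum norm, is supported within distance $1/L$ of the exposed vertices, and leaves $\omega_0$ unchanged.

In all three cases, for large $L$,
$$\|u_L-u_g\|\le C\big(\|u_g-P_Lu_g\|+\|\omega_0(g-u_g)\|\big).\tag{3}$$
The last term vanishes when $\eta=0$, so the sharp schemes are quasi-optimal. For $g\in C^2$ the right side is $O(\eta+1/L)$.

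**What is not proved.** The constants $C_0$ and $L_0$ are not explicit. When there are exposed vertices, I do not decide whether $\mathcal E$ can be nonempty, and in particular whether it can contain $0$. Nor do I decide whether the unaccelerated iteration then converges for small $\eta L$. Proposition 12 reduces both questions to an eigenvalue problem for three half-spaces.

## 2. Proof of Theorem 1

In §§2–3, constants depend only on $d$, $\varepsilon$ and, in §3, $\chi$. Surface measure is denoted by $\sigma$.

### 2.1 Geometry and harmonic measure

For an index set $J$, put $\Omega_J=\bigcup_{j\in J}\Omega_j$ and $\delta_J=\max_{j\in J}\delta_j$. Call $J$ *small* if $|J|\le1/\varepsilon$. The set $J(j)=\{k:\Omega_k\cap\Omega_j\ne\emptyset\}$ is small. Subfamilies are $\varepsilon$-regular, and (R2) has three consequences.

- **(G1)** Disjoint balls are at distance at least $\varepsilon$. Otherwise (R2) fails midway between them.
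- **(G2)** If $0<\delta_J(x)<\varepsilon^2$, then $x+\varepsilon^{-1}\delta_J(x)\mathbf e\notin\Omega_J$. Hence, for small $J$, $\operatorname{dist}(x,\partial\Omega_J)\asymp\delta_J(x)$ in $\Omega_J$.
- **(G3)** For small $J$, the components of $\Omega_J$ are Lipschitz domains whose diameter and Lipschitz character are controlled by $\varepsilon$. Indeed, near a boundary point, $\delta_J$ is 1-Lipschitz and decreases at rate at least $\varepsilon$ along $\mathbf e$.

Let $D=\Omega_J$ with $J$ small. Write $\rho(x)=\operatorname{dist}(x,\mathbb R^d\setminus D)$ and $\Delta_x=\partial D\cap\mathbb B(x,2\rho(x))$. Let $\mathrm{hm}^x$ be harmonic measure, $H_Df(x)=\int f\,d\mathrm{hm}^x$, and $G$ the Green function. The nontangential maximal function is $\mathcal NF(z)=\sup\{|F(x)|:z\in\Delta_x\}$.

We use the following classical facts [9], whose constants are controlled by (G3).

- **(F1)** $\mathrm{hm}^x(\Delta_x)\ge c$, and $G(x,y)\le C\rho(x)^{2-d}\,\mathrm{hm}^y(\Delta_x)$ for $|x-y|\ge\rho(x)/2$.
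- **(F2)** (Dahlberg.) There is $p\in(1,2)$ such that $\|\mathcal NH_Df\|_{L^s(\partial D)}\le C\|f\|_{L^s(\partial D)}$ for $s\in\{p,2\}$. For a ball this holds for every $s>1$.
- **(F3)** (Carleson.) Suppose a measure $m$ on $D$ satisfies $m(\mathbb B(z,r))\le Ar^{d-1}$ for all $z\in\partial D$ and $r>0$. Then $\int|F|^s\,dm\le CA\int(\mathcal NF)^s\,d\sigma$.

Surface measure on $S\cap D$, for any sphere $S$, satisfies the hypothesis of (F3) with $A\le C$. In particular $B$ is bounded.

### 2.2 Decay in $L^\infty$

**Lemma 4.** $\|B^n\|_{L^\infty\to L^\infty}\le2e^{-cn/\tau}$.

*Proof.* Let $\Phi=1+T_\Omega$. In $\Omega_k$,
$$E_k\Phi=\Phi-\frac{r_k^2-|x-x_k|^2}{2d}\le\Phi-c\delta_k .$$
So $\Phi-B\Phi\ge b$, where $b_j=(\omega_0)_j+c\sum_k\omega_{jk}\delta_k$. Summing gives $\sum_nB^nb\le\tau$.

We claim that $\sum_{i=0}^mB^ib\ge c$, where $m=\lfloor1/\varepsilon\rfloor$. This gives $\sum_nB^n1\le C\tau$. Since $B^n1$ decreases in $n$, we get $B^n1\le C\tau/(n+1)$, and the lemma follows by iteration.

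To prove the claim, regard $B$ as a killed Markov chain, in the spirit of [4]. From $y\in S_j$ it chooses $k$ with probability $\omega_{jk}(y)$ and jumps to $S_k$ according to the Poisson kernel. Put $s_0=\varepsilon^3/10$. Call a state *good* if the indices $k$ with $\delta_k(y)\le s_0$ have total weight at most $1/2$. At good states $b\ge c$.

Start at $x$ and take $\mathbf e$ from (R2). Let $I$ index the spheres meeting $\mathbb B(x,\varepsilon)$, so $|I|\le m$. At a state $y\in\mathbb B(x,\varepsilon/2)$ that is not good, the chain chooses, with probability at least $1/2$, some $k\in I$ with $0<\delta_k(y)\le s_0$.

Consider the rays from $y$ whose direction is within $\varepsilon/2$ of $\mathbf e$. Inside $\mathbb B(x,\varepsilon)$, every $\delta_i$ with $i\in I$ decreases along them at rate at least $\varepsilon/2$. They therefore hit $S_k$ at a distance between $\delta_k(y)$ and $2\delta_k(y)/\varepsilon$. The hitting points have area at least $c\delta_k(y)^{d-1}$, and the Poisson kernel there is at least $c\delta_k(y)^{1-d}$. So the chain makes such an *outward* jump with probability at least $c$.

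A string of $m+1$ outward jumps from $x$ would stay in $\mathbb B(x,\varepsilon/2)$. It could not use an index twice, since $\delta_k\le0$ from the moment it reaches $S_k$. So no such string exists. Hence the chain reaches a good state within $m$ steps with probability at least $c^{m+1}$. ∎

### 2.3 Polynomial growth below $L^2$

**Lemma 5.** If $N\le1/\varepsilon$, then $\|B^n\|_{L^p\to L^p}\le C(1+n)^N$.

*Proof.* Let $\|u\|_{L^p}\le1$. For each nonempty $J$ we construct a harmonic function $h_J\ge0$ on $\Omega_J$, extended by zero, such that $\|h_J\|_{L^p(S)}\le C$ for every sphere $S$, and
$$h_J\le h_{J\cup\{j\}}\quad\text{on }S_j\qquad(j\notin J).\tag{4}$$

Start with $h_{\{j\}}=E_j|u_j|$. Given $h_J$ and $j\notin J$, let $D=\Omega_{J\cup\{j\}}$. On $\partial D$ define, with $\sup\emptyset=0$,
$$f(z)=\sup\{h_J(x):x\in S_j\cap\Omega_J,\ z\in\Delta_x\}.$$
By (F1), $h_J\le CH_Df$ on $S_j\cap\Omega_J$.

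On that set $\delta_j=0$, so (G2) gives $\rho\asymp\delta_J$. Harnack's inequality on $\mathbb B(x,\delta_J(x)/2)$ then yields
$$f(z)^p\le C\int_{S_j\cap\Omega_J}h_J(y)^p\,\delta_J(y)^{1-d}\,1_{\{|y-z|\le C\delta_J(y)\}}\,d\sigma(y).$$
Integrating in $z$ gives $\|f\|_{L^p(\partial D)}\le C$. By (F2) and (F3), $\|H_Df\|_{L^p(S\cap D)}\le C$.

For $|J'|\ge2$, let $h_{J'}$ be the sum of these majorants $CH_Df$ over all decompositions $J'=J\cup\{j\}$. This completes the construction, by induction on $|J'|$.

We now show that, in $\Omega_j$,
$$E_j|(B^nu)_j|\le\sum_{J\ni j}\binom n{|J|-1}h_J .\tag{5}$$
This holds for $n=0$. If it holds for $n$, then admissibility, (4) and Pascal's rule give, on $S_j$,
$$|(B^{n+1}u)_j|\le\sum_{J\neq\emptyset}\binom n{|J|-1}h_J\le\sum_{J\ni j}\binom{n+1}{|J|-1}h_J .$$
For $J\ni j$, Fatou's lemma gives $E_j(h_J|_{S_j})\le h_J$ in $\Omega_j$. So (5) holds for $n+1$, and the last display proves the lemma. ∎

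### 2.4 Conclusion

For a small family, $\tau\le C$. Riesz–Thorin interpolation between Lemmas 4 and 5 then gives $\|B^n\|\le Ce^{-cn}$.

For general $N$, expand $(B^nu)_j$ as a sum over index paths $j=j_0,j_1,\dots,j_n$. At most $\varepsilon^{-n}$ paths contribute. Let $(Ru)_j$ collect the paths contained in $J(j)$. By the small case we can fix $n=n_0(d,\varepsilon)$ so that $\|R\|\le1/2$.

By (G1), every other path visits a sphere at distance at least $\varepsilon$ from $S_j$. In the corresponding iterated integral, some jump therefore has length at least $\varepsilon/n_0$. The Poisson kernel restricted to such jumps is bounded, and all the other factors are bounded on both $L^2$ and $L^\infty$. So $K=B^{n_0}-R$ satisfies $\|Ku\|_{L^\infty}\le C\|u\|$. Finally,
$$B^{mn_0}=R^m+\sum_{i=0}^{m-1}B^{in_0}KR^{m-1-i},$$
and Lemma 4 bounds the norm of this by $Ce^{-cm/\tau}$. ∎

## 3. Proof of Theorem 2

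Taking $C_0$ large makes $1/L$ small compared with $\varepsilon$. For a bounded Borel function $f$ on $S_j$, let $f^*(x)$ be the supremum of $|f|$ on the cap $S_j\cap\mathbb B(x,1/L)$. Let $f^\sharp(x)$ be the oscillation of $f$ on that cap. Parts (a)–(c) of the next lemma are standard in spherical approximation theory (cf. [10]).

**Lemma 6.**

- (a) $\|v^*\|\le C\|v\|$ for $v\in V_{2L}$.
- (b) $\|Q_Lf\|\le C\|f^*\|$.
- (c) Some $v\in V_L$ satisfies $\|(f-v)^*\|\le C\|f^\sharp\|$. Consequently $\|f-Q_Lf\|\le C\|f^\sharp\|$.
- (d) For the weights (1), $\|(Bf)^*\|\le C\|f^*\|$ and $\|(Bf)^\sharp\|\le C(\eta L)^{-1}\|f^*\|$.

*Proof.* (a) Extend $v$ as a harmonic polynomial. The mean value inequality gives $v^*(x)^2\le CL^d\int_{\mathbb B(x,2/L)}|v|^2$. On concentric spheres within $2/L$ of $S_j$, the $L^2$ norm of $v$ is at most $C\|v\|$. Now integrate in $x$.

(b) The reproducing kernel $Z_x$ of degree $L$ satisfies
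$$\int Z_x^2\,d\mu=Z_x(x)=\|Z_x\|_\infty\asymp L^{d-1}.$$
By Bernstein's inequality, $Z_x\ge Z_x(x)/2$ within distance $c/L$ of $x$. So caps of radius $1/L$ have $\mu$-measure at most $CL^{1-d}$. Bound $|f(y)|^2$ by the mean of $(f^*)^2$ over the cap at $y$. Fubini's theorem gives $\|Q_Lf\|\le\|f\|_{L^2(\mu)}\le C\|f^*\|$.

(c) Mollifying at scale $1/L$ gives $f_1$ with $|f-f_1|+L^{-1}|\nabla f_1|\le Cf^\sharp$. For $v=P_Lf_1$ we get $\|f-v\|+L^{-1}\|\nabla v\|\le C\|f^\sharp\|$. Also
$$(f-v)^*\le|f-v|+f^\sharp+CL^{-1}|\nabla v|^*.$$
Apply (a) to the components of the tangential gradient $\nabla v$. The second assertion follows from (b) and $Q_Lv=v$.

(d) Transplant $f_k^*$ radially to the boundary of $\Omega_k'=\mathbb B(x_k,r_k+3/L)$, and let $h$ be its Poisson integral. Then $|f_k|\le Ch$ on $S_k$, so in $\Omega_k$
$$|E_kf_k|+\delta_k|\nabla E_kf_k|\le CE_k|f_k|\le Ch .$$
In $\Omega_k$ we have $\omega_{jk}\le C\delta_k/\eta$ and $|\nabla\omega_{jk}|\le C/\eta$. Thus $F=\omega_{jk}E_kf_k$ is Lipschitz on $S_j$, with $|F|+\eta|\nabla F|\le Ch1_{\Omega_k}$. By Harnack's inequality,
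$$F^*+\eta LF^\sharp\le Ch1_{\Omega_k'} .$$
Apply (F2) and (F3) in $\Omega_k'$, and sum over $k\in J(j)$. ∎

**Stability.** Lemma 6 gives $\|(B-B_L)v\|\le C(\eta L)^{-1}\|v\|$ for $v\in V_L$. By Theorem 1, the norm
$$|u|_\circ=\sup_{n\ge0}e^{cn/\tau}\|B^nu\|$$
satisfies $\|u\|\le|u|_\circ\le C\|u\|$ and $|Bu|_\circ\le e^{-c/\tau}|u|_\circ$. If $\eta L\ge C_0\tau$ with $C_0$ large, it follows that $|B_Lv|_\circ\le e^{-c/(2\tau)}|v|_\circ$. This proves the first two bounds.

For the error we need a regularity estimate that is uniform in $N$.

**Lemma 7.** Let $\|g\|_{C^2}\le1$, and let $w=u_g-g$, extended by zero outside $\Omega$. For $0<s\le\varepsilon/8$, the function $x\mapsto\operatorname{osc}_{\mathbb B(x,s)}w$ has $L^2(S_j)$ norm at most $Cs$.

*Proof.* Let $D=\Omega_{J(j)}$ and $T=T_D$. By (G1), $D$ and $\Omega$ agree within distance $\varepsilon$ of $\Omega_j$. Take a smooth $\psi\ge0$ that is zero within distance $\varepsilon/2$ of $\Omega_j$ and equals 2 from distance $\varepsilon$ on. The maximum principle gives $|w|\le\psi+CT$ in $D$. So $|w|\le CT$ within distance $\varepsilon/2$ of $\Omega_j$.

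By (F2), (F3) and duality, the measure $\int_D\mathrm{hm}^y\,dy$ has a density $k$ with $\|k\|_{L^2(\partial D)}\le C$. By (F1),
$$T(x)=\int_D G(x,y)\,dy\le C\rho(x)^2+C\rho(x)^{2-d}\int_{\Delta_x}k\,d\sigma .$$
The Hardy–Littlewood maximal theorem gives $\|\mathcal N(T/\rho)\|_{L^2}\le C$.

If $x\in S_j$ and $\rho(x)>4s$, the interior gradient and Harnack estimates bound the oscillation by $Cs(1+T(x)/\rho(x))$. This part is handled by (F3).

If $\rho(x)\le4s$, we use that $T+|\cdot-x|^2/(2d)$ is subharmonic in $\mathbb R^d$. The squared oscillation is then at most $Cs^4+Cs^{-d}\int_{\mathbb B(x,2s)}T^2$. Its integral over these $x$ is at most
$$Cs^4+Cs^2\int_{\{0<\rho<6s\}}(T/\rho)^2\,\frac{dy}{s}.$$
The measure $s^{-1}1_{\{0<\rho<6s\}}\,dy$ satisfies (F3) with $A\le C$, so this is at most $Cs^2$. ∎

**Error bound.** Since $(I-B)u_g=\omega_0u_g$, every $v\in V_L$ satisfies
$$(I-B_L)(u_L-v)=Q_L\big[\omega_0(g-u_g)+(I-B)(u_g-v)\big].\tag{6}$$
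Take $v$ from Lemma 6(c) applied to $u_g$. This gives
$$\|u_L-u_g\|\le C\tau\big(\|u_g^\sharp\|+\|(\omega_0w)^*\|\big).$$
By Lemma 7, $\|u_g^\sharp\|\le C/L\le C\eta$.

For the second term we may assume $\eta\le\varepsilon^2/16$, since $|w|\le2$. Where $\omega_0>0$, all $\delta_k$ are less than $\eta$. By (G2), $w$ then vanishes somewhere within distance $\eta/\varepsilon$. Lemma 7 with $s=2\eta/\varepsilon$ gives $\|(\omega_0w)^*\|\le C\eta$. ∎

## 4. Instabilities can only live at vertices

From now on the configuration is fixed and in general position, with radii at most 1. Also $d\le3$ and $Q_L=P_L$. Constants may depend on the configuration, and $\|\cdot\|$ is the Hilbert norm of $L^2(\Sigma)$, where $\Sigma=\bigcup_jS_j$.

An *edge* is a component of some $S_j\cap S_k$ with $j\neq k$. Let $\gamma(x)$ and $\varrho(x)$ be the distances to the edges and to the vertices, both truncated at 1. General position gives
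$$\gamma\asymp\min\big(1,\min_{k\ne j}|\delta_k|\big)\ \text{ on }S_j,\qquad \operatorname{dist}(x,S_j\cap S_k)+\operatorname{dist}(x,S_l)\ge c\varrho(x)\tag{7}$$
for distinct $j,k,l$. On $S_j$, $\gamma$ is also comparable to the truncated distance to the edges lying on $S_j$. For $0<\alpha,s\le1$,
$$\sigma\{y\in\Sigma\cap\mathbb B(x,s):\gamma(y)<\alpha s\}\le C\alpha s^{d-1},\tag{8}$$
and the same holds with $\varrho$ in place of $\gamma$.

### 4.1 Coercivity near edges

Consider two half-planes whose normals make an angle $\theta\in(0,\pi)$. Each boundary line consists of an inner ray, which lies in the other half-plane, and an outer ray. The Poisson operator to one inner ray from a ray of the other line has kernel
$$\frac1\pi\,\frac{s\sin\theta}{s^2+s'^2-2ss'\cos\alpha}.\tag{9}$$
Here $\alpha=\theta$ for the outer ray and $\alpha=\pi-\theta$ for the inner ray. Schur's test with $s^{-1/2}$ bounds the $L^2$ operator norm by $\cos(\alpha/2)$.

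Let $a_i$ and $b_i$ be the norms of $w_i$ on the inner and outer rays. The sum of the two cross terms in $\langle B|w|,|w|\rangle$ is at most
$$2\sin\tfrac\theta2\,a_1a_2+\cos\tfrac\theta2\,(a_1b_2+a_2b_1)\le\frac{1+\sin(\theta/2)}2\,\|w\|^2.\tag{10}$$
The same bound holds for two half-spaces in $\mathbb R^3$. To see this, apply Young's inequality along the edge: integrating the kernel in that direction gives (9).

The constant in (10) is the one found in [1]. Let $q_0<1$ be its maximum over the edges.

*Remark.* Take three half-planes through the origin with normals $120^\circ$ apart. By (9),
$$B|x|^{-1/2}=(\cos30^\circ+\cos60^\circ)\,|x|^{-1/2},$$
and this factor exceeds 1. Truncate the function to a long logarithmic range and rescale. This gives $w\ge0$ with $\langle Bw,w\rangle>\|w\|^2$ for three discs meeting in this way. By Fatou's lemma the inequality persists for nearby discs in general position. So global coercivity is false in general.

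**Lemma 8.** If $w$ is supported in $Z=\{\gamma<e^{-K}\varrho\}$, then $|\langle Bw,w\rangle|\le(q_0+o(1))\|w\|^2$ as $K\to\infty$, uniformly over admissible weights.

*Proof.* By (7), for large $K$ the set $Z$ splits into pieces, one per edge. Each piece meets only the two spheres of its edge. Points $x,y$ in different pieces satisfy $|x-y|\ge c\varrho(x)$, where we may take $c\le1/2$.

*Different pieces.* The kernel is at most $Cs/(s+|x-y|)^d$, with $s=\max(\delta_k(x),c\varrho(x))$. So the contribution at $x$ is at most $C\mathcal Mw(x')$ for every $x'\in\Sigma\cap\mathbb B(x,c\varrho(x))$, where $\mathcal M$ is the Hardy–Littlewood maximal operator on $\Sigma$. Square, average over $x'$, and integrate over $x\in Z$ using (8). The result is at most $Ce^{-K}\|w\|^2$.

*One piece.* Let $s,s'\le Ce^{-K}$ be the arclength distances to the edge. If $d=2$, the kernel is at most $1+o(1)$ times (9).

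If $d=3$, use cylindrical coordinates about the axis of the edge. Let $x',y'$ be the meridian coordinates and $a_x,a_y$ the distances to the axis. The Poisson kernel is at most $\delta_k(x)/(2\pi|x-y|^3)$, and
$$\int_{-\pi}^{\pi}\frac{\delta_k(x)\,a_y\,d\varphi}{2\pi\big(|x'-y'|^2+4a_xa_y\sin^2(\varphi/2)\big)^{3/2}}=(1+o(1))\frac{\delta_k(x)}{\pi|x'-y'|^2}.$$
This is $1+o(1)$ times (9). Young's inequality in $\varphi$ and (10) finish the proof. ∎

### 4.2 Two localization lemmas

The first is a commutator estimate of Coifman–Rochberg–Weiss type [11].

**Lemma 9.** For bounded $b$ and admissible weights, $\|bB-Bb\|\le C\|b\|_{\mathrm{BMO}(\Sigma)}$.

*Proof.* Normalize $\|b\|_{\mathrm{BMO}}=1$. For $x\in S_j\cap\Omega_k$, let $b_x$ be the mean of $b$ on $\Sigma\cap\mathbb B(x,\delta_k(x))$. The John–Nirenberg inequality on dyadic annuli gives $E_k(|b-b_x|^3)(x)\le C$. By Hölder's inequality, the $k$th term of the commutator applied to $u$ is at most
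$$C\big(1+|b(x)-b_x|\big)\big(E_k|u_k|^{3/2}(x)\big)^{2/3}.$$
By John–Nirenberg again, the measure $(1+|b(x)-b_x|)^2d\sigma(x)$ on $S_j\cap\Omega_k$ gives mass at most $C\delta_k(x)^{d-1}$ to each ball $\mathbb B(x,\delta_k(x)/2)$ centred on that set. A Vitali covering shows that it satisfies the hypothesis of (F3) in $\Omega_k$. Now apply (F2) and (F3) with exponent $4/3$ to $|u_k|^{3/2}$. ∎

The second says that a thin band of degrees cannot concentrate near an edge.

**Lemma 10.** Let $1\le M\le K$, and let $L$ be large depending on $K$. If $f$ contains only degrees in $(L,L+L/K]$, then
$$\|f\|_{L^2(\gamma\le2M/L)}^2\le CMK^{-1/2}\|f\|^2 .$$

*Proof.* If $d=2$, Cauchy–Schwarz gives $\|f\|_\infty^2\le CLK^{-1}\|f\|^2$, which suffices.

If $d=3$, it is enough to treat one edge on one sphere. Rescale to the unit sphere and choose spherical coordinates $(s,\varphi)$ in which the edge is $\{s=s_0\}$. By orthogonality we may assume $f=(\sin s)^{-1/2}h(s)e^{im\varphi}$ with $|m|\le2L$.

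Put $A=L^2/K$. The bound $\|(\Delta+L^2)f\|\le CA\|f\|$ reads
$$\|h''+Vh\|\le CA\|h\|,\qquad V=L^2+\tfrac14-\frac{m^2-1/4}{\sin^2s}.$$
Near $s_0$ we have $|V'|\le CL^2$, and the local $L^2$ norm of $h'$ is at most $CL\|h\|$. Let $h_1$ be $h$ times a smooth cutoff at scale $L^{-1/2}$ around $s_0$. Then
$$\|h_1''+V(s_0)h_1\|\le C(A+L^{3/2})\|h\|\le CA\|h\|.$$
Fourier inversion and Cauchy–Schwarz give
$$\|h_1\|_\infty^2\le CA^2\|h\|^2\int_{\mathbb R}\frac{d\xi}{(\xi^2-V(s_0))^2+A^2}\le CA^{1/2}\|h\|^2 .$$
Integrate over $|s-s_0|\le CM/L$. ∎

### 4.3 The a priori estimate

Fix $q<1$ larger than $q_0$ and than the rates $e^{-c/\tau}$ in Theorems 1 and 2. Let $\mathcal W(t_*,L)$ be the class of admissible weights that equal the sharp weights where $\gamma>t_*/L$. By (7), it contains the weights (1) when $\eta L\le ct_*$.

**Proposition 11.** For each $t_*$ there are $C,R,L_0$ such that
$$\|u\|\le C\|(\lambda-B_L)u\|+C\|u\|_{L^2(\varrho\le R/L)}\tag{11}$$
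for all $L\ge L_0$, weights in $\mathcal W(t_*,L)$, $|\lambda|\ge q$ and $u\in V_L$.

*Proof.* We choose $K$ large, and then $L$ large depending on $K$. Until the last step, constants are independent of $K$, and $o(1)$ refers to $K\to\infty$. Put $r=(\lambda-B_L)u$.

*Step 1: smoothing away from the edges.* Let $M\ge t_*$. Let $0\le\beta\le1$ vanish on $\{\gamma\le M/L\}$ and have Lipschitz constant at most $CL/M$. Where $\beta\ne0$, the weights are locally constant, and (7) gives $|\nabla E_ku_k|\le C(L/M)E_k|u_k|$. Hence
$$\|(I-P_L)\beta Bu\|\le CL^{-1}\|\nabla(\beta Bu)\|\le CM^{-1}\|u\|.\tag{12}$$

*Step 2: cutoffs.* With $[s]=\max(0,\min(1,s))$, set
$$\zeta=\Big[\frac1K\log\frac{\varrho}{\gamma+K/L}-1\Big],\qquad \psi=\Big[4-\frac1K\log(L\varrho)\Big].$$
Both have Lipschitz constant at most $2L/K^2$. The function $\zeta$ is supported in $Z$, and $\psi$ is supported in $\{\varrho\le e^{4K}/L\}$. The product $(1-\zeta)(1-\psi)$ vanishes on $\{\gamma\le K/L\}$.

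By (8), $\log\gamma$ and $\log\varrho$ belong to $\mathrm{BMO}(\Sigma)$. Both cutoffs are $O(1/K)$-Lipschitz functions of these two. By Lemma 9, their commutators with $B$ have norm $O(1/K)$.

*Step 3: the truncation error.* We claim that
$$|\langle Bu,(I-P_L)\zeta^2u\rangle|\le CK^{-1/8}\|u\|^2 .\tag{13}$$
By Jackson's theorem [10], on each sphere $\zeta^2$ is uniformly within $C/K$ of a polynomial of degree at most $L/K$. Thus, up to an error $C\|u\|/K$, the function $(I-P_L)\zeta^2u$ equals some $f$ as in Lemma 10, with $\|f\|\le C\|u\|$.

Take $M=K^{1/4}$ and $\beta=[L\gamma/M-1]$. Bound $\langle\beta Bu,f\rangle$ by (12), and $\langle(1-\beta)Bu,f\rangle$ by Lemma 10. This gives (13).

*Step 4: the part near the edges.* We have
$$\lambda\|\zeta u\|^2=\langle r,\zeta^2u\rangle+\langle\zeta Bu,\zeta u\rangle-\langle Bu,(I-P_L)\zeta^2u\rangle .$$
The commutator bound, Lemma 8 and (13) give
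$$(q-q_0)\|\zeta u\|^2\le\|r\|\,\|u\|+o(1)\|u\|^2.\tag{14}$$

*Step 5: conclusion.* Apply (12) with $\beta=(1-\zeta)(1-\psi)$ and $M=K$. Since $1-\beta\le\zeta+\psi$, the commutator bounds give
$$\|(I-P_L)Bu\|\le C\|\zeta u\|+C\|\psi u\|+o(1)\|u\|.$$
Now $(\lambda-B)u=r-(I-P_L)Bu$, and $\|(\lambda-B)^{-1}\|\le C$ by Theorem 1. Together with (14), this gives
$$\|u\|\le C\big(\|r\|+\|r\|^{1/2}\|u\|^{1/2}+\|\psi u\|\big)+o(1)\|u\|.$$
Fixing $K$ large proves (11), with $R=e^{4K}$. ∎

If there are no vertices, the last term of (11) vanishes for $L>R$.

## 5. The vertex problem and the proof of Theorem 3

We use the limit-operator approach to projection methods (cf. [12]).

### 5.1 The model operator

Let $d=3$, and let $z\in S_1\cap S_2\cap S_3$ be a vertex. Put $\ell_j(x)=-x\cdot\nu_j(z)$ and $\Pi_j=\{\ell_j=0\}$. On $\bigoplus_{j=1}^3L^2(\Pi_j)$, let $P$ be the Fourier projection onto the discs $|\xi|\le1/r_j$, and let $X$ be its range.

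For $U\in X$, the Poisson extension of $U_k$ to $\{\ell_k>0\}$ is the restriction of the entire function
$$\widetilde U_k(x)=\int_{\xi\in\Pi_k,\ |\xi|\le1/r_k}\widehat U_k(\xi)\,e^{i\xi\cdot x-|\xi|\ell_k(x)}\,d\xi .\tag{15}$$

Let $\Phi_j$ be the area-preserving azimuthal chart from the disc of radius $2r_j$ in $\Pi_j$ to $S_j$, centred at $z$. Define $(J_Lu)_j(x)=L^{-1}u_j(\Phi_j(x/L))$, extended by zero.

A *convergent family* is a sequence $L\to\infty$ with weights in $\mathcal W(t_*,L)$, for a fixed $t_*$, such that at each vertex $\omega_{jk}(\Phi_j(x/L))$ converges almost everywhere to some $\omega^z_{jk}(x)$. Let $B^z$ be the analogue of $B$ for the three half-spaces with these limit weights. Put
$$M_z=PB^z|_X .$$

The weights (1) form a convergent family whenever $\eta L\to t<\infty$. For $\{j,k,l\}=\{1,2,3\}$ the limits are
$$\omega^z_{jk}=\frac{\chi_k}{\max(1,n_z+\chi_k+\chi_l)},\qquad \chi_k=\chi\Big(\frac{\ell_k}{tr_k}\Big).\tag{16}$$
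Here $n_z$ is the number of open balls containing $z$, and $\chi_k=1_{\{\ell_k>0\}}$ if $t=0$.

**Proposition 12.** For a convergent family the following hold.

- (i) $\lambda-M_z$ is Fredholm of index zero for $|\lambda|\ge q$. The set $\Lambda$ of all eigenvalues of the operators $M_z$ in this region is finite.
- (ii) Let $F\subset\{|\lambda|\ge q\}$ be closed. The resolvents $(\lambda-B_L)^{-1}$ exist and are uniformly bounded for $\lambda\in F$ and large $L$ if and only if $F\cap\Lambda=\emptyset$.

*Proof.* We first show that, for every $U$,
$$\|A_LJ_L^*U-J_L^*AU\|\to0\quad\text{for }(A_L,A)=(P_L,P),\ (B,B^z),\ (B^*,(B^z)^*).\tag{17}$$

By the addition theorem and the Mehler–Heine formula, the kernel of $J_LP_LJ_L^*$ converges locally uniformly to
$$\frac1{2\pi}\int_0^{1/r_j}J_0(s|x-y|)\,s\,ds,$$
where $J_0$ is the Bessel function. This is the kernel of $P$, so $J_LP_LJ_L^*\to P$ weakly. Since $P_L$ and $P$ are projections, expanding the square in (17) gives the first case.

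For the other two cases, it suffices by density to take $U$ continuous and compactly supported away from the lines $\Pi_j\cap\Pi_k$. Then $BJ_L^*U$ and $B^*J_L^*U$ are bounded pointwise by $CL(1+L|x-z|)^{-2}$. In particular they tend to zero uniformly on the other spheres. On $S_1,S_2,S_3$ the rescaled kernels converge almost everywhere, and dominated convergence proves (17).

(i) For $U\in X$, insert $u=P_LJ_L^*U$ into (11) and pass to the limit:
$$\|U\|\le C\|(\lambda-M_z)U\|+C\|U\|_{L^2(|x|\le2R)} .$$
Restriction to a bounded set is compact on $X$. So $\lambda-M_z$ has closed range and finite-dimensional kernel. Its index is constant on the connected set $|\lambda|\ge q$, and is zero for large $\lambda$. The analytic Fredholm theorem shows that $\Lambda$ is finite.

(ii) By (17), an eigenvector $U$ of $M_z$ gives approximate eigenvectors $P_LJ_L^*U$ of $B_L$. This proves necessity.

Conversely, suppose that along a subsequence $v_L\in V_L$, $\|v_L\|=1$, $\lambda_L\in F$ and $(\lambda_L-B_L)v_L\to0$. We may assume $\lambda_L\to\lambda\in F$. By (11), after passing to a further subsequence, there is a vertex at which $J_Lv_L$ has norm at least $c$ on $\{|x|\le2R\}$.

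Since $\|\nabla v_L\|\le CL$, the sequence $J_Lv_L$ is locally bounded in $H^1$. By Rellich's theorem it has a weak limit point $U\ne0$. Test the relations $v_L=P_Lv_L$ and $\lambda_Lv_L=P_LBv_L+o(1)$ against $J_L^*Y$ for arbitrary $Y$. By (17), $U=PU$ and $\lambda U=M_zU$. So $\lambda\in\Lambda$. ∎

If there are no vertices, and in particular if $d=2$, (ii) holds with $\Lambda=\emptyset$ by Proposition 11.

**Corollary 13.** A convergent family with $1\notin\Lambda$ is stable.

*Proof.* The bound on the inverse is (ii) with $F=\{1\}$.

For GMRES, choose finitely many disjoint closed discs that avoid 1 and whose interiors cover $\{|\lambda|\le q\}\cup\Lambda$. For large $L$, the resolvents are uniformly bounded outside these interiors. Runge's theorem gives polynomials $p$ with $p(1)=1$ that are arbitrarily small on the discs. By Cauchy's formula, one of them satisfies $\|p(B_L)\|\le1/2$ for all large $L$. Take $m=\deg p$. ∎

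### 5.2 Proof of Theorem 3(a)

If $z$ is not exposed, then $n_z\ge1$, so the weights (16) are at most $1/2$. Apply (10) to each of the three pairs:
$$|\langle M_zU,U\rangle|\le\frac{q_0}2\sum_{j<k}\big(\|U_j\|^2+\|U_k\|^2\big)=q_0\|U\|^2 .$$
Such vertices therefore contribute nothing to $\Lambda$.

Suppose no vertex is exposed. Every sequence $L\to\infty$ with $\eta L\le C_0\tau$ has a subsequence along which $\eta L$ converges. So Proposition 12 bounds $(\lambda-B_L)^{-1}$ uniformly for $|\lambda|\ge q$, $\eta L\le C_0\tau$ and large $L$. Cauchy's formula gives $\|B_L^n\|\le Cq^n$. Theorem 2 covers the range $\eta L\ge C_0\tau$. ∎

### 5.3 Proof of Theorem 3(b)

Let $z$ be exposed, and let $M_z(t)$ be the operator with the weights (16). We show that $M_z(t)$ extends to an entire function of $t$.

On $\Pi_j$ use the coordinates $a=\ell_k/r_k$ and $b=\ell_l/r_l$. For $U,Y\in X$ and $t>0$, the $(j,k)$ term of $\langle M_z(t)U,Y\rangle$ is a constant multiple of
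$$\iint_{a>0}W(a/t,b/t)\,F(a,b)\,da\,db,$$
where
$$W(a,b)=\frac{\chi(a)}{\max(1,\chi(a)+\chi(b))},\qquad F=\widetilde U_k\,\overline{Y_j}.$$
Derivatives and complex translations act on the two factors of $F$ as bounded Fourier multipliers, by (15) and band-limitation. So $(\alpha,\beta)\mapsto F(\cdot+\alpha,\cdot+\beta)$ extends to an entire function with values in $W^{2,1}(\{a>0\})$. Its norm is at most $Ce^{C(|\alpha|+|\beta|)}\|U\|\|Y\|$. Point evaluations, and integrals over half-lines and quadrants, are bounded functionals on this space.

Cut the domain of integration along $a=t$, $b=0$ and $b=t$. On each of the six pieces, $W$ is independent of every unbounded variable. Rescale the bounded variables to $[0,1]$ and translate the unbounded ones. For example, the piece $0<a<t<b$ becomes
$$t\int_0^1W(\alpha,1)\int_0^\infty F(t\alpha,t+b)\,db\,d\alpha .$$
Each piece is thus entire in $t$, with locally uniform bounds. At $t=0$ only the two quadrants remain, and they carry the sharp weights. So $M_z(t)$ is entire and has the correct value at $0$.

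By Proposition 12(i), $I-M_z(t)$ is Fredholm of index zero on a connected complex neighbourhood of $[0,\infty)$. By Theorem 2 and Proposition 12(ii), it is injective, and hence invertible, for $t\ge C_0\tau$. The analytic Fredholm theorem leaves only finitely many exceptions in $[0,C_0\tau]$. Let $\mathcal E$ be the union of these exceptions over the exposed vertices, and apply Corollary 13. ∎

### 5.4 Proof of Theorem 3(c)

Let $z$ be exposed. For each $j$, with remaining indices $k<l$, take a real function
$$\phi_j\in C_c\big(\{\ell_k>0,\ \ell_l>0,\ |x|<1\}\big),\qquad \|\phi_j\|_\infty<\kappa,$$
where $\kappa\in(0,1/2)$ is arbitrary.

Near $z$, on $S_j\cap\Omega_k\cap\Omega_l$, the sharp weights are $\omega_{jk}=\omega_{jl}=1/2$. Replace them by $1/2\pm\phi_j(L(x-z))$. For large $L$ this gives a convergent family with the same $\omega_0$. Its model operator is $M_z(0)+K_\phi$, where
$$(K_\phi U)_j=P\big[\phi_j(\widetilde U_k-\widetilde U_l)\big].$$

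Choose $\phi$ to minimize the dimension of the kernel of $A=I-M_z(0)-K_\phi$. By Corollary 13, it suffices to show that this kernel is zero. Suppose it is not. Since $A$ has index zero, there are nonzero $U\in\ker A$ and $Y\in\ker A^*$.

For any other profile $\phi'$, the Schur complement of $A-sK_{\phi'}$ is a map from $\ker A$ to $\ker A^*$. It equals $-s$ times the compression of $K_{\phi'}$, up to $O(s^2)$. By minimality it vanishes for all small real $s$. So $\langle K_{\phi'}U,Y\rangle=0$ for every $\phi'$.

Consequently $(\widetilde U_k-\widetilde U_l)\overline{Y_j}$ vanishes on an open subset of $\Pi_j$. By analyticity, for each $j$,
$$Y_j=0\qquad\text{or}\qquad \widetilde U_k=\widetilde U_l\ \text{ on all of }\Pi_j .\tag{18}$$

The second alternative forces $U_j=0$. To see this, let $y$ be the unit vector in $\Pi_j\cap\Pi_k$ with $\ell_l(y)>0$. For $x\in\Pi_j$, consider
$$f(w)=\widetilde U_k(x+wy)=\widetilde U_l(x+wy),\qquad w\in\mathbb C .$$
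By (15) for $\widetilde U_k$, the function $f$ has exponential type and tends to zero at both ends of the real axis. By (15) for $\widetilde U_l$, it is bounded in the sector $|\operatorname{Im}w|\le\ell_l(y)\operatorname{Re}w$.

The negative real axis cuts the complement of this sector into two sectors of opening less than $\pi$. The Phragmén–Lindelöf and Liouville theorems give $f=0$. So $\widetilde U_k=\widetilde U_l=0$ on $\Pi_j$, and the equation $AU=0$ gives $U_j=0$.

The operator $I-A$ has zero diagonal blocks. Hence a nonzero vector in $\ker A$ or in $\ker A^*$ has at least two nonzero components. Applying this to $Y$, the second alternative in (18) holds for at least two indices $j$. Then $U$ has at most one nonzero component, which is a contradiction. ∎

Finally, (3) follows from (6) with $v=P_Lu_g$. The rate $O(\eta+1/L)$ follows from Lemmas 6(c) and 7, as in §3. This completes the proof of Theorem 3.
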